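\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Poisson behavior of non-stationary product measures:\\ the exact threshold and a general criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be the product of the measures Bernoulli$(1/2+\gamma_n)$. We give a necessary and sufficient condition, valid for every sequence $(\gamma_n)$, for $\nu$-almost every point to be simply Poisson generic. For positive decreasing biases the condition is $\gamma_n=o(\log^{-1/2}n)$, and when $\gamma_n\sim c\log^{-1/2}n$ the limit is a Poisson law with lognormal parameter. For biases of size $O(\log^{-1/2}n)$ and arbitrary sign, it is a condition on autocorrelations. We also prove that almost sure simple Poisson genericity implies almost sure Poisson genericity when $\gamma_n\to0$, and that this implication can fail otherwise.
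\end{abstract}

\section{Introduction}

One way to measure how random a sequence $x\in\{-1,1\}^\N$ looks is to count the occurrences of words so long that each is expected only a bounded number of times. Let $W_k$ be uniform in $\{-1,1\}^k$, and for a bounded set $S\subseteq(0,\infty)$ put
\[
 M_k^x(S)=\#\{j\in\N\cap 2^kS\mid x_j\ldots x_{j+k-1}=W_k\},\qquad M_k^x=M_k^x((0,1]).
\]
Following Rudnick, $x$ is \textit{$\lambda$-Poisson generic} if $M_k^x((0,\lambda])$ converges in distribution to $\Po(\lambda)$, and \textit{simply Poisson generic} if this holds for $\lambda=1$. We call $x$ \textit{Poisson generic} if the point processes $M_k^x(\cdot)$ converge in distribution to the Poisson process of intensity one on $[0,\infty)$. This is the strong notion of Peres and Weiss, and it implies $\lambda$-Poisson genericity for every $\lambda$.

Peres and Weiss proved that almost every sequence of fair coin tosses is Poisson generic; their argument is written out in~\cite{ABM}. An extension to exponentially mixing measures is given in~\cite{ABCMPW}, and coins with a constant bias are studied in~\cite{KP}. Explicit $\lambda$-Poisson generic sequences are constructed in~\cite{BS}, where it is also observed that, over three or more letters, a simply Poisson generic sequence need not be Poisson generic.

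Our subject is the product measures
\[
 \nu=\prod_{n=1}^\infty\nu_n,\qquad \nu_n(\{\pm1\})=\tfrac12\pm\gamma_n,\qquad\gamma_n\in[-\tfrac12,\tfrac12].
\]
The closest earlier work is that of Hochman and Paviato~\cite{HP}, who proved the following for every $\delta>0$.
\begin{itemize}
 \item If $\gamma_n=O(\log^{-(1/2+\delta)}n)$, then $\nu$-a.e.\ point is simply Poisson generic.
 \item If $\gamma_n=\log^{-(1/2-\delta)}n$ for large $n$, where $\delta<1/2$, then this fails.
\end{itemize}
This identifies the critical exponent. It leaves open the behavior at that exponent, and more generally the question of which product measures have the property. Our first result closes the gap and finds the limit laws. Logarithms are natural, and $\mathcal N$ is a standard Gaussian.

\begin{thm}\label{thm:threshold}
The following hold for $\nu$-almost every $x$.
\begin{enumerate}[(a)]
 \item If $\gamma_n=o(\log^{-1/2}n)$, or more generally $N^{-1}\sum_{n\le N}\gamma_n^2=o(1/\log N)$, then $x$ is Poisson generic.
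 \item If $\gamma_n\sqrt{\log n}\to c\in(0,\infty)$, then $M_k^x(\cdot)$ converges in distribution to the Poisson process with random constant intensity
 \[
  \Lambda=\exp(\sigma\mathcal N-\sigma^2/2),\qquad \sigma=2c/\sqrt{\log2}.
 \]
 In particular, $\P(M_k^x=n)\to\E[e^{-\Lambda}\Lambda^n/n!]$ for all $n\ge0$.
 \item If $\gamma_n\sqrt{\log n}\to+\infty$, then $\P(M_k^x=0)\to1$.
 \item If $(\gamma_n)$ is non-negative and non-increasing, then $x$ is simply Poisson generic if and only if $\gamma_n=o(\log^{-1/2}n)$.
\end{enumerate}
\end{thm}

Without monotonicity, no condition on the sizes $|\gamma_n|$ is necessary. Indeed, if the $\gamma_n$ are given independent uniform signs, then the average of $\nu$ is the uniform measure, so by Fubini almost every choice of signs makes $\nu$-a.e.\ point Poisson generic. A characterization must therefore take the signs into account. Let $\mu^k$ be the uniform measure on $\{-1,1\}^k$, and set
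\begin{equation}\label{eq:P}
 P_{j,k}(\omega)=\prod_{i=1}^k(1+2\omega_i\gamma_{j+i-1}),\qquad Z_k=2^{-k}\sum_{j=1}^{2^k}P_{j,k}.
\end{equation}
Thus $Z_k$ is the density, with respect to $\mu^k$, of the word of length $k$ read in a $\nu$-random sequence at a uniformly chosen position $j\le 2^k$.

\begin{thm}\label{thm:criterion}
For every sequence $(\gamma_n)$, the set of simply Poisson generic points has $\nu$-measure zero or one.
\begin{enumerate}[(a)]
 \item It has measure one if and only if
 \[
  \lim_{k\to\infty}\int\prod_{j=1}^{2^k}\bigl(1-t\,2^{-k}P_{j,k}\bigr)\,d\mu^k=e^{-t}\qquad\text{for all }t\in[0,1].
 \]
 \item Suppose that $\limsup|\gamma_n|<1/2$, or more generally that
 \begin{equation}\label{eq:H}
  H_k:=2^{-k}\sum_{j=1}^{2^k}\prod_{i=1}^{k}\bigl(\tfrac12+|\gamma_{j+i-1}|\bigr)\longrightarrow0.
 \end{equation}
 Then it has measure one if and only if $\int|Z_k-1|\,d\mu^k\to0$.
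 \item Suppose that $\gamma_n\to0$. If $\nu$-a.e.\ point is $\lambda$-Poisson generic for one value of $\lambda>0$, then $\nu$-a.e.\ point is Poisson generic.
 \item For each $\alpha\in(0,1/2)$ there is a sequence with $|\gamma_n|=\alpha$ for which $\nu$-a.e.\ point is simply Poisson generic but not $3/4$-Poisson generic.
\end{enumerate}
\end{thm}

Some hypothesis is needed in (b): if $\nu$ is the point mass at a simply Poisson generic $x$, then $Z_k=M_k^x$ does not tend to one. In the critical range, the condition in (b) reduces to one on the autocorrelations
\[
 r_k(h)=2^{-k}\sum_{n=1}^{2^k}\gamma_n\gamma_{n+h}.
\]

\begin{thm}\label{thm:corr}
Suppose that $\gamma_n=O(\log^{-1/2}n)$. If
\begin{equation}\label{eq:corr}
 \lim_{k\to\infty}\sum_{h=1}^k|r_k(h)|=0,
\end{equation}
then $\nu$-a.e.\ point is Poisson generic; otherwise $\nu$-a.e.\ point is not simply Poisson generic. The range is optimal: for any $w_n\to\infty$ there is a sequence $\gamma_n=O(w_n\log^{-1/2}n)$ that satisfies~\eqref{eq:corr}, and for which $\nu$-a.e.\ point is not simply Poisson generic.
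\end{thm}

\begin{remark}
Let $\gamma_n=a_n/\sqrt{\log n}$ for large $n$, with $(a_n)$ bounded. Then~\eqref{eq:corr} says that $\sum_{h\le k}|\sum_{n\le2^k}a_na_{n+h}|=o(k2^k)$. This fails for $a_n=(-1)^n$. It holds for the Liouville function, which satisfies $\sum_{h\le H}|\sum_{n\le X}a_na_{n+h}|=o(HX)$ whenever $H\to\infty$ and $H\le X$, by~\cite{MRT}.
\end{remark}

The passage from averaged to almost sure statements is that of Peres and Weiss. The products $P_{j,k}$, and the use of $\sum_i\omega_i$ to detect a bias, come from~\cite{HP}. The proof of Theorem~\ref{thm:criterion}(c) perturbs a measure along its own drift. This idea was used by Eldan and Lee~\cite{EL} in Gaussian space, and by Chen~\cite{Chen} and Lu, Guo and Fang~\cite{LGF} on the cube, in their work on Talagrand's convolution conjecture; we prove the statement we need directly. We treat only the two-letter alphabet.

Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:indep} replaces the occurrences of a word by independent trials. The criteria for convergence are proved in Section~\ref{sec:conv}. Section~\ref{sec:nonconv} contains the other limit laws and the counterexamples.

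\section{Setup and notation}\label{sec:setup}

Write $\Omega=\{-1,1\}$ and $[n]=\{1,\dots,n\}$. We use $\E_k$ and $\|\cdot\|_q$ for the expectation and the $L^q$ norm on $(\Omega^k,\mu^k)$, and $\E_\nu$ for the expectation over $x$. Let $I_j(x,\omega)$ be the indicator of $x_j\ldots x_{j+k-1}=\omega$. We refer to $\{j,\dots,j+k-1\}$ as the \textit{window} at $j$. Its law under $\nu$ is
\[
 p_j(\omega)=\E_\nu[I_j(x,\omega)]=2^{-k}P_{j,k}(\omega).
\]
In particular, $\E_k[p_j]=2^{-k}$. For bounded $S\subseteq(0,\infty)$ let
\[
 Z_k(S)=\sum_{j\in\N\cap2^kS}p_j,
\]
so that $Z_k=Z_k((0,1])$. For $v,w\in\mathbb R^k$, independence gives
\begin{equation}\label{eq:inner}
 \E_k\Bigl[\prod_i(1+v_i\omega_i)\prod_i(1+w_i\omega_i)\Bigr]=\prod_i(1+v_iw_i).
\end{equation}

Given $f:(0,\infty)\to[0,1]$ of bounded support, put $t_j=f(j2^{-k})$ and
\[
 G_k^x(f)=\E_k\prod_j\bigl(1-t_jI_j(x,\cdot)\bigr),\qquad \Phi_k(f)=\E_k\prod_j(1-t_jp_j).
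\]
If $S_1,\dots,S_m$ are disjoint and $f=\sum_l s_l\1_{S_l}$, then $G_k^x(f)=\E_k\prod_l(1-s_l)^{M_k^x(S_l)}$ is a joint generating function. Let $\mathcal T$ be the countable family of such $f$ for which the $s_l$ are rational and the $S_l$ are intervals $(a,b]$ with rational endpoints. We use two standard consequences of the continuity theorem for generating functions (for point processes, see~\cite[Chapter~4]{Kal}).
\begin{enumerate}[(i)]
 \item If $x$ is $\lambda$-Poisson generic, then $G_k^x(t\1_{(0,\lambda]})\to e^{-t\lambda}$ for all $t\in[0,1]$. For the converse, rational $t$ suffice.
 \item If $\Lambda\ge0$ is a random variable and $G_k^x(f)\to\E\exp(-\Lambda\int f)$ for all $f\in\mathcal T$, then $M_k^x(\cdot)$ converges in distribution to the Poisson process with random constant intensity $\Lambda$.
\end{enumerate}

\section{Approximation by independent trials}\label{sec:indep}

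The main result of this section makes no assumption on $(\gamma_n)$.

\begin{prop}\label{prop:indep}
Let $f:(0,\infty)\to[0,1]$ have bounded support. Then $G_k^x(f)-\Phi_k(f)\to0$ for $\nu$-a.e.\ $x$.
\end{prop}

Fix an integer $\lambda$ such that $f$ vanishes outside $(0,\lambda]$, and let $N=\lambda2^k$. We first reduce the proposition to its averaged, or \textit{annealed}, form
\begin{equation}\label{eq:annealed}
 \E_\nu[G_k^x(f)]-\Phi_k(f)\longrightarrow0.
\end{equation}
McDiarmid's inequality~\cite{McD} states that if a function of $n$ independent variables changes by at most $c$ when one variable is changed, then it deviates from its mean by more than $s$ with probability at most $2\exp(-2s^2/(nc^2))$. The function $x\mapsto G_k^x(f)$ depends on at most $N+k$ letters. Changing one letter affects the occurrences of at most $2k$ words, so we may take $c=2k2^{-k}$. Hence
\[
 \nu\bigl(|G_k^x(f)-\E_\nu G_k^x(f)|>1/k\bigr)\le2\exp\Bigl(-\frac{4^k}{2k^4(N+k)}\Bigr).
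\]
This is summable, so by Borel--Cantelli it suffices to prove~\eqref{eq:annealed}.

\subsection{Decomposition of the error}

Fix $\omega$ and let $F_j=\prod_{i<j}(1-t_iI_i)$. Replacing $I_j$ by $p_j$ one index at a time, starting from the last, gives
\[
 \Bigl|\E_\nu\prod_{j\le N}(1-t_jI_j)-\prod_{j\le N}(1-t_jp_j)\Bigr|\le\sum_{j\le N}|\Cov_\nu(F_j,I_j)|.
\]
For a given $j$, let $x^*$ be obtained from $x$ by writing $\omega$ in the window at $j$. As $\nu$ is a product measure, $\Cov_\nu(F_j,I_j)=p_j\E_\nu[F_j(x^*)-F_j(x)]$. The only factors of $F_j$ that can change are those of index $i=j-k+\ell\ge1$ with $1\le\ell<k$; here $\ell$ is the length of the overlap of the two windows. Therefore
\[
 |\Cov_\nu(F_j,I_j)|\le\sum_\ell\Delta_{j,\ell},\qquad
 \Delta_{j,\ell}(\omega)=p_j(\omega)\,\nu\bigl(x:I_i(x^*,\omega)\ne I_i(x,\omega)\bigr),
\]
where we set $\Delta_{j,\ell}=0$ if $i<1$.

Let $d_\ell(\omega)$ be the Hamming distance between the prefix and the suffix of $\omega$ of length $\ell$. Fix $r\in\N$, let $k>2r$, and define
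\[
 \Omega_r^k=\{\omega\in\Omega^k\mid d_\ell(\omega)\ge\ell/4\text{ for all }r<\ell<k\}.
\]
The absolute value of the difference in~\eqref{eq:annealed} is at most
\[
 \underbrace{\mu^k(\Omega^k\setminus\Omega_r^k)}_{A_k}
 +\underbrace{\sum_{j\le N}\sum_{r<\ell<k}\E_k[\1_{\Omega_r^k}\Delta_{j,\ell}]}_{B_k}
 +\underbrace{\sum_{j\le N}\sum_{\ell\le r}\E_k[\Delta_{j,\ell}]}_{C_k}.
\]

\subsection[]{Long overlaps: $A_k$ and $B_k$}

For $\ell<k$, the products $\omega_m\omega_{m+k-\ell}$, $m\in[\ell]$, are independent uniform signs under $\mu^k$. So $d_\ell$ is binomial with parameters $\ell$ and $1/2$, and Hoeffding's inequality gives
\[
 A_k\le\sum_{\ell>r}e^{-\ell/8}.
\]

Now let $\omega\in\Omega_r^k$ and $\ell>r$. Since $d_\ell(\omega)>0$, we have $I_i(x^*,\omega)=0$, and so $\Delta_{j,\ell}=p_ip_j$. There are $d_\ell(\omega)$ positions $n$ at which occurrences at $i$ and at $j$ require opposite letters. Each contributes to $p_ip_j$ the factor $\nu_n(\{1\})\nu_n(\{-1\})\le1/4$. Thus $\sqrt{p_ip_j}\le2^{-\ell/4}$, and $p_ip_j\le2^{-\ell/4}(p_i+p_j)/2$. Integrating over $\omega$ and summing,
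\[
 B_k\le\lambda\sum_{\ell>r}2^{-\ell/4}.
\]

\subsection[]{Short overlaps: $C_k\to0$}

Let $u_n=1/2-|\gamma_n|$ be the probability of the less likely letter at $n$. If $I_i(x^*,\omega)\ne I_i(x,\omega)$, then
\[
 x_i\ldots x_{j-1}=\omega_1\ldots\omega_{k-\ell}\qquad\text{and}\qquad x_j\ldots x_{j+\ell-1}\ne\omega_1\ldots\omega_\ell.
\]
For fixed $\omega$ these events are independent, and the first has probability at most $\prod_{m=i}^{j-1}(1-u_m)$. Average the probability of the second over $\omega$ with weights $p_j(\omega)$. The result is the probability that two independent samples of $\nu$ differ somewhere in $\{j,\dots,j+\ell-1\}$, which is at most $2\sum_{n=j}^{j+\ell-1}u_n$. Hence
\[
 \E_k[\Delta_{j,\ell}]\le2^{1-k}\sum_{n=j}^{j+\ell-1}u_n\prod_{m=i}^{j-1}(1-u_m).
\]
Put $q_n=u_n\prod_{m=\max(1,n-k+r)}^{n-1}(1-u_m)$. If $\ell\le r$ and $j\le n<j+\ell$, then $n-k+r\ge i$. Since $1-u_m\ge1/2$, the $n$th term of the last sum is at most $2^rq_n$. Consequently
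\[
 C_k\le2^{1-k}r^22^r\sum_{n\le N+r}q_n.
\]
On an interval $a\le n<a+k-r$ we have $q_n\le u_n\prod_{m=a}^{n-1}(1-u_m)$, and these bounds telescope to a sum of at most one. So $\sum_{n\le N+r}q_n\le\lceil(N+r)/(k-r)\rceil$, and $C_k=O(1/k)$ for fixed $r$ and $\lambda$.

Letting first $k\to\infty$ and then $r\to\infty$ proves~\eqref{eq:annealed}, and with it Proposition~\ref{prop:indep}.\qed

\subsection{Mixed Poisson limits}

\begin{lem}\label{lem:mixed}
Assume~\eqref{eq:H}.
\begin{enumerate}[(a)]
 \item For each $f$ as above and $\nu$-a.e.\ $x$, we have $G_k^x(f)-\E_k\exp(-\sum_jt_jp_j)\to0$.
 \item Let $\Lambda_k\ge0$ be functions on $\Omega^k$ with $\E_k\Lambda_k=1$ that converge in distribution to $\Lambda$. Suppose that $\|Z_k((a,b])-(b-a)\Lambda_k\|_1\to0$ whenever $0<a<b$. Then for $\nu$-a.e.\ $x$, $M_k^x(\cdot)$ converges in distribution to the Poisson process with random constant intensity $\Lambda$.
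\end{enumerate}
\begin{proof}
Let $f$ vanish outside $(0,2^m]$. Since $|e^{-s}-(1-s)|\le s^2$ on $[0,1]$,
\[
 \Bigl|\Phi_k(f)-\E_k\exp\Bigl(-\sum_jt_jp_j\Bigr)\Bigr|\le\sum_{j\le2^{k+m}}\E_k[p_j^2]\le2^{-k}\sum_{j\le2^{k+m}}\max_\omega p_j(\omega)\le4^mH_{k+m}.
\]
The last step holds because each factor in~\eqref{eq:H} is at least $1/2$. Now (a) follows from Proposition~\ref{prop:indep}.

The hypothesis of (b) extends to $a=0$, because $\|Z_k((0,\epsilon])\|_1\le\epsilon$. Thus $\|\sum_jt_jp_j-\Lambda_k\int f\|_1\to0$ for $f\in\mathcal T$, and (b) follows from (a) and fact (ii) of Section~\ref{sec:setup}.
\end{proof}
\end{lem}

\section{Convergence to Poisson}\label{sec:conv}

\subsection{The general criterion}

Apply Proposition~\ref{prop:indep} to $f=t\1_{(0,1]}$. If the simply Poisson generic points have positive measure, then for each $t$ one of them satisfies the conclusion of the proposition, so $\Phi_k(t\1_{(0,1]})\to e^{-t}$. Conversely, if this limit holds for all rational $t\in[0,1]$, then almost every point is simply Poisson generic. This proves the zero--one law and part (a) of Theorem~\ref{thm:criterion}. Part (b) is the case $\lambda=1$ of the next lemma.

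\begin{lem}\label{lem:L1}
Assume~\eqref{eq:H} and let $\lambda>0$. If $\|Z_k((0,\lambda])-\lambda\|_1\to0$, then $\nu$-a.e.\ point is $\lambda$-Poisson generic. Otherwise, $\nu$-a.e.\ point is not.
\begin{proof}
Write $Z=Z_k((0,\lambda])$. By Lemma~\ref{lem:mixed}(a), for each $t\in[0,1]$ we have $G_k^x(t\1_{(0,\lambda]})-\E_k e^{-tZ}\to0$ almost surely. This gives the first claim.

If the $\lambda$-Poisson generic points have positive measure, the case $t=1$ gives $\E_ke^{-Z}\to e^{-\lambda}$. As $\E_kZ\to\lambda$, we get $\E_k\varphi(Z)\to0$, where
\[
 \varphi(z)=e^{-z}-e^{-\lambda}+e^{-\lambda}(z-\lambda).
\]
This function is convex, non-negative, and zero only at $\lambda$. So for each $\epsilon>0$ there is $c_\epsilon$ with $|z-\lambda|\le\epsilon+c_\epsilon\varphi(z)$ for all $z$. Hence $\|Z-\lambda\|_1\to0$.
\end{proof}
\end{lem}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
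The first hypothesis implies the second, since $\sum_{2\le n\le N}1/\log n\sim N/\log N$. Let $s_j=4\sum_{i=1}^k\gamma_{j+i-1}^2$. For each $b>0$,
\[
 2^{-k}\sum_{j\le b2^k}s_j\le4k2^{-k}\sum_{n\le b2^k+k}\gamma_n^2\longrightarrow0.
\]
So there are $\epsilon_k\to0$ such that $s_j\le\epsilon_k$ for all but $o(2^k)$ indices $j\le b2^k$. For these indices,~\eqref{eq:inner} and Cauchy--Schwarz give
\[
 \|P_{j,k}-1\|_2^2\le e^{\epsilon_k}-1,\qquad\max_\omega p_j(\omega)\le2^{-k}e^{\sqrt{k\epsilon_k}}.
\]
For the remaining ones, use $\|P_{j,k}-1\|_1\le2$ and $p_j\le1$. It follows that~\eqref{eq:H} holds and that Lemma~\ref{lem:mixed}(b) applies with $\Lambda_k=1$.
\end{proof}

\subsection{From one interval to all intervals}

To prove Theorem~\ref{thm:criterion}(c) we must exclude the possibility that different ranges of positions have non-uniform word statistics that cancel in the average. This is the purpose of the following proposition.

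\begin{prop}\label{prop:rigid}
For each $k$, let $(\pi_j)$ be a finite probability vector, let $v_j\in[-\rho_k,\rho_k]^k$, and put
\[
 Z=\sum_j\pi_jP_j,\qquad P_j(\omega)=\prod_{i=1}^k(1+v_{j,i}\omega_i).
\]
If $\rho_k\to0$ and $\|(Z-C)_+\|_1\to0$ for some constant $C>0$, then $\|Z-1\|_1\to0$.
\begin{proof}
We write $\rho=\rho_k$ and assume $\rho\le1/2$. Let $(\tau,\omega)$ have the law $\Q(j,\omega)=\pi_j2^{-k}P_j(\omega)$. In this proof $\E$ denotes expectation under $\Q$. The law of $\omega$ is $Q=Z\mu^k$. Abbreviate $v_{\tau,i}$ to $v_i$, and let
\[
 m_i=\E[\omega_i\mid\omega_1,\dots,\omega_{i-1}]=\E[v_i\mid\omega_1,\dots,\omega_{i-1}].
\]
Then $|m_i|\le\rho$ and $Z=\prod_i(1+m_i\omega_i)$. Define
\[
 \hat m_i=m_i\1\{m_1^2+\dots+m_i^2\le1\},\qquad V=\sum_i\hat m_i^2\le1.
\]
Note that $\hat m_i$ is a function of $\omega_1,\dots,\omega_{i-1}$. The sums
\[
 X=\sum_i\hat m_i(\omega_i-m_i),\qquad X'=\sum_i\hat m_i(\omega_i-v_i)
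\]
are sums of martingale differences, the first for the filtration $\sigma(\omega_1,\dots,\omega_i)$ and the second for $\sigma(\tau,\omega_1,\dots,\omega_i)$. Each has mean zero and second moment at most $\E V$.

\medskip
\noindent\textit{Step 1: it suffices to show that $\E V\to0$.} If $\hat m_i\ne m_i$ for some $i$, then $V>1-\rho^2\ge3/4$. Otherwise $\sum_im_i\omega_i=X+V$, and the bound $|\log(1+y)-y|\le y^2$ for $|y|\le1/2$ gives $|\log Z|\le|X|+2V$. So $\E V\to0$ implies that $Z\to1$ in $Q$-probability. Then $\|Z-1\|_1=2\E(1-1/Z)_+\to0$.

Suppose from now on that $\E V\ge c>0$ along a subsequence, to which we restrict. The variable
\[
 Y=\sum_i\hat m_iv_i=V+X-X'
\]
has $\E Y\ge c$ and $\E Y^2\le9$. By Cauchy--Schwarz, $c\le c/2+3\,\Q(Y>c/2)^{1/2}$, so
\begin{equation}\label{eq:Y}
 \Q(Y>c/2)\ge c^2/36.
\end{equation}

\medskip
\noindent\textit{Step 2: a perturbation.} Fix $L>1$ and set $h_i=-L\hat m_i$. Then $\sum_ih_i^2\le L^2$, and $|h_i|\le1/2$ for large $k$. Define a Markov kernel $\mathcal K$ on $\Omega^k$ as follows. Given an input $\xi$, produce the letters of the output $\omega$ in order. At step $i$, evaluate $h_i$ at the \textit{output} letters $\omega_1,\dots,\omega_{i-1}$. With probability $|h_i|$ put $\omega_i=\sgn h_i$, and otherwise put $\omega_i=\xi_i$.

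If the input has law $P_j\mu^k$, then the conditional mean of $\omega_i$ given the earlier output is $h_i+(1-|h_i|)v_{j,i}$. In particular, $\mu^k\mathcal K$ has density $D=\prod_i(1+h_i\omega_i)$. By the identity
\[
 1+\bigl(h+(1-|h|)v\bigr)\omega_i=(1+h\omega_i)(1+v\omega_i)-v(h+|h|\omega_i),
\]
the measure $(P_j\mu^k)\mathcal K$ has density $DP_jR_j$, where
\[
 R_j=\prod_i(1-\zeta_{j,i}),\qquad\zeta_{j,i}=\frac{v_{j,i}(h_i+|h_i|\omega_i)}{(1+h_i\omega_i)(1+v_{j,i}\omega_i)}.
\]
So $Q\mathcal K$ has density $DU$, with $U=\sum_j\pi_jP_jR_j$.

\medskip
\noindent\textit{Step 3: $R_\tau$ is rarely large.} Let $\epsilon=\|(Z-C)_+\|_1$ and $E=\{U>2C\}$. The measure $Q$ is at most $C\mu^k$ plus a measure of mass $\epsilon$. Applying $\mathcal K$, we obtain
\[
 2C\,\E_k[\1_ED]\le(Q\mathcal K)(E)\le C\,\E_k[\1_ED]+\epsilon,
\]
so $\E_k[\1_ED]\to0$. Under $\mu^k$, the conditional mean of $(1+h_i\omega_i)^{-1}$ given the earlier letters is $(1-h_i^2)^{-1}\le e^{2h_i^2}$. Thus $\E_k[D^{-1}e^{-2\sum_ih_i^2}]\le1$, and $\E_k[D^{-1}]\le e^{2L^2}$. Cauchy--Schwarz now gives $\mu^k(E)\to0$, whence $Q(E)\le C\mu^k(E)+\epsilon\to0$. By Markov's inequality, for each $T>0$,
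\begin{equation}\label{eq:R}
 \Q(R_\tau\ge T)\le Q(E)+T^{-1}\E_k[\1_{\Omega^k\setminus E}\,U]\le o(1)+2C/T.
\end{equation}

\medskip
\noindent\textit{Step 4: $\log R_\tau$ is close to $LY$.} The variable $\zeta_i=\zeta_{\tau,i}$ vanishes unless $\omega_i=\sgn h_i$, in which case it equals $2v_ih_i/((1+|h_i|)(1+v_i\omega_i))$. Therefore
\[
 \sum_i\zeta_i^2\le16\rho^2L^2,\qquad
 \E[\zeta_i\mid\tau,\omega_1,\dots,\omega_{i-1}]=\frac{v_ih_i}{1+|h_i|}.
\]
The last expression differs from $v_ih_i$ by at most $\rho h_i^2$. Hence $\sum_i\zeta_i$ equals $-LY+O(\rho L^2)$ plus a sum of martingale differences with second moment at most $16\rho^2L^2$. Also $\log R_\tau=-\sum_i\zeta_i+O(\rho^2L^2)$ for large $k$. As $L$ is fixed and $\rho\to0$, we conclude that $\log R_\tau-LY\to0$ in $\Q$-probability.

Comparing~\eqref{eq:Y} with~\eqref{eq:R} for $T=e^{Lc/4}$ gives $c^2/36\le2Ce^{-Lc/4}$. This is false for large $L$.
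\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(c)]
Since $\gamma_n\to0$, condition~\eqref{eq:H} holds, and Lemma~\ref{lem:L1} gives $\|Z_k((0,\lambda])-\lambda\|_1\to0$. Averaging $P_{j,k+m}$ over its last $m$ letters yields $P_{j,k}$. So the same averaging turns $Z_{k+m}((0,\lambda])$ into $2^{-m}Z_k((0,2^m\lambda])$, and
\[
 \|Z_k((0,2^m\lambda])-2^m\lambda\|_1\longrightarrow0\qquad\text{for every }m\ge0.
\]
Given $0<a<b$, choose $m$ with $b\le2^m\lambda$, and let $J=\N\cap(a2^k,b2^k]$. The function $Z=|J|^{-1}\sum_{j\in J}P_{j,k}$ has the form in Proposition~\ref{prop:rigid}, with $\rho_k=2\sup_{n>a2^k}|\gamma_n|\to0$. It is bounded above by $2^k|J|^{-1}Z_k((0,2^m\lambda])$, whose $L^1$ distance from the constant $C=2^m\lambda/(b-a)$ tends to zero. Hence $\|Z-1\|_1\to0$, that is, $\|Z_k((a,b])-(b-a)\|_1\to0$. Lemma~\ref{lem:mixed}(b) completes the proof.
\end{proof}

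\subsection{The critical range}

We now prove the criterion in Theorem~\ref{thm:corr}, by a second moment computation. Optimality of the range is proved in Section~\ref{sec:range}. By parts (b) and (c) of Theorem~\ref{thm:criterion}, it suffices to prove the following.

\begin{prop}
If $\gamma_n=O(\log^{-1/2}n)$, then $\|Z_k-1\|_1\to0$ if and only if~\eqref{eq:corr} holds.
\begin{proof}
Let $J=\N\cap(2^{k/2},2^k]$ and $Z=|J|^{-1}\sum_{j\in J}P_{j,k}$, so that $\|Z-Z_k\|_1\to0$. Put $v_{j,i}=2\gamma_{j+i-1}$. There is a constant $B$ such that, for large $k$,
\[
 v_{j,i}^2\le B/k\quad(j\in J,\ i\in[k]),\qquad|r_k(h)|\le B/k\quad(0\le h\le k).
\]
Since $\|P_{j,k}\|_3^3=\prod_i(1+3v_{j,i}^2)\le e^{3B}$, the functions $Z$ are bounded in $L^3$. So $\|Z-1\|_1\to0$ is equivalent to $\|Z-1\|_2\to0$.

Let $j,j'$ be independent and uniform in $J$, and let $X=\sum_iv_{j,i}v_{j',i}\in[-B,B]$. By~\eqref{eq:inner},
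\[
 \|Z-1\|_2^2=\E\prod_i(1+v_{j,i}v_{j',i})-1=\E e^X-1+O(1/k).
\]
Every moment $\E X^n=\sum_{i_1,\dots,i_n}(\E[v_{j,i_1}\cdots v_{j,i_n}])^2$ is non-negative. Therefore
\[
 \tfrac12\E X^2\le\E e^X-1\le e^B(\E X^2)^{1/2},
\]
and $\|Z-1\|_2\to0$ is equivalent to $\E X^2\to0$. Next, $\E[v_{j,i}v_{j,i'}]=4r_k(|i-i'|)+O(2^{-k/2})$, so
\[
 \E X^2=32\,\Sigma_k+O(1/k),\qquad\Sigma_k=\sum_{h=1}^k(k-h)r_k(h)^2.
\]
On the one hand, $\Sigma_k\le B\sum_{h=1}^k|r_k(h)|$. On the other, splitting the sum at $h=(1-\epsilon)k$ and applying Cauchy--Schwarz gives
\[
 \sum_{h=1}^k|r_k(h)|\le(\Sigma_k/\epsilon)^{1/2}+B(\epsilon+1/k)
\]
for every $\epsilon\in(0,1)$. Thus $\Sigma_k\to0$ is equivalent to~\eqref{eq:corr}.
\end{proof}
\end{prop}

\section{Non-convergence}\label{sec:nonconv}

\subsection{At and above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Let $\Lambda_k=\prod_{i=1}^k(1+\sigma\omega_i/\sqrt k)$, for $k>\sigma^2$. It has mean one, and
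\[
 \log\Lambda_k=\frac{\sigma}{\sqrt k}\sum_i\omega_i-\frac{\sigma^2}2+O(k^{-1/2}).
\]
By the central limit theorem, $\Lambda_k$ converges in distribution to $\Lambda$. Fix $0<a<b$. Uniformly in $a2^k<j\le b2^k$ and $i\in[k]$ we have $2\gamma_{j+i-1}=(\sigma+o(1))/\sqrt k$. By~\eqref{eq:inner}, each of $\E_k[P_{j,k}^2]$, $\E_k[P_{j,k}\Lambda_k]$ and $\E_k[\Lambda_k^2]$ tends to $e^{\sigma^2}$, uniformly in these $j$. So $\|P_{j,k}-\Lambda_k\|_2\to0$ uniformly, and Lemma~\ref{lem:mixed}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(c)]
Fix $L>0$ and let $E=\{\omega\mid\sum_i\omega_i\le L\sqrt k\}$, so that $\mu^k(E)\ge1-L^{-2}$. Under the law $p_j$, the variable $k^{-1/2}\sum_i\omega_i$ has variance at most one, and its mean tends to infinity uniformly in $2^{k/2}<j\le2^k$. By Chebyshev's inequality,
\[
 \E_k[\1_EZ_k]=2^{-k}\sum_{j\le2^k}\sum_{\omega\in E}p_j(\omega)\longrightarrow0.
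\]
Since $\prod_{j\le2^k}(1-p_j)\ge1-Z_k$, we get $\liminf\Phi_k(\1_{(0,1]})\ge1-L^{-2}$. As $L$ is arbitrary and $G_k^x(\1_{(0,1]})=\P(M_k^x=0)$, the claim follows from Proposition~\ref{prop:indep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(d)]
By (a) and (c), we may assume that $\gamma_n\to0$ and $\limsup\gamma_n\sqrt{\log n}>0$. By monotonicity, there are $c>0$ and infinitely many $k$ such that $\gamma_n\ge c/\sqrt k$ for all $n\le2^{k+1}$. For these $k$, each law $p_j$ with $j\le2^k$ stochastically dominates that of $k$ independent letters of mean $2c/\sqrt k$. Let $E=\{\omega\mid\sum_i\omega_i>0\}$. Along these $k$ the central limit theorem gives
\[
 \E_k[\1_EZ_k]\ge\P(\mathcal N>-2c)+o(1),
\]
whereas $\mu^k(E)\le1/2$. So $\|Z_k-1\|_1\not\to0$, and Lemma~\ref{lem:L1} applies.
\end{proof}

\subsection{Beyond the critical range}\label{sec:range}

We prove the last assertion of Theorem~\ref{thm:corr}. We may assume $w_n\ge1$. Let $m_k$ be the integer part of $\min\{\sqrt k,\inf_{n>2^{k-1}}w_n\}$, so that $m_k\to\infty$. Put $\gamma_1=0$, and for $2^{k-1}<n\le2^k$ put
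\[
 \gamma_n=\begin{cases}\frac12m_k^{3/4}k^{-1/2}&\text{if $m_k$ divides $n$},\\0&\text{otherwise}.\end{cases}
\]
Then $\gamma_n\to0$ and $\gamma_n=O(w_n\log^{-1/2}n)$.

The sum in~\eqref{eq:corr} equals $2^{-k}\sum_{n\le2^k}\gamma_n\sum_{h=1}^k\gamma_{n+h}$. Consider an index $n$ with $2^{l-1}<n\le2^l-k$, where $k/2<l\le k$. Its term vanishes unless $m_l$ divides $n$, and then it is at most $\frac14m_l^{3/2}l^{-1}\cdot k/m_l\le m_l^{1/2}$. There are $O(2^{k/2})$ other indices, each with a term at most $k$. So the sum is at most
\[
 \sum_{k/2<l\le k}2^{l-k}m_l^{-1/2}+O(k2^{-k/2})\longrightarrow0.
\]

Now write $m=m_k$. Let $E$ be the set of words $\omega\in\Omega^k$ for which the letters in some residue class modulo $m$ have sum at least $\frac12m^{-1/4}\sqrt k$. A class has at most $2k/m$ elements, so Hoeffding's inequality gives $\mu^k(E)\le me^{-\sqrt m/16}\to0$. If $2^{k-1}<j\le2^k-k$, then under $p_j$ the sum over one class has mean $(1+o(1))m^{-1/4}\sqrt k$ and variance at most $2k/m$. By Chebyshev's inequality, $p_j$ gives $E$ mass $1-O(m^{-1/2})$. Hence $\E_k[\1_EZ_k]\ge1/2-o(1)$, and $\|Z_k-1\|_1\not\to0$. By Lemma~\ref{lem:L1}, almost every point is not simply Poisson generic.\qed

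\subsection{Biases that do not tend to zero}

It remains to prove Theorem~\ref{thm:criterion}(d). We take $\gamma_n=\alpha s_n$, with random signs $s_n$ chosen so that two ranges of positions have opposite deviations from uniformity.

For each $K\in\{3^3,3^4,\dots\}$ let $b_K=\lfloor2^{K-2}/(4K)\rfloor-1$. The \textit{positive blocks} of generation $K$ are the intervals
\[
 2^{K-1}+4Kl+[K],\qquad1\le l\le b_K,
\]
and the \textit{negative blocks} are their translates by $2^{K-2}$. They lie in $(2^{K-1},3\cdot2^{K-2}]$ and $(3\cdot2^{K-2},2^K]$ respectively. At least $3K$ positions separate each block from the other blocks and from the ends of these intervals.

On a positive block, let the signs be uniform conditioned on having positive sum; on a negative block, condition on a negative sum. As $K$ is odd, these two laws have densities $1\pm\sgn(\sum s_n)$ with respect to the uniform law. The signs outside the blocks are uniform, and all the blocks and the remaining signs are independent. Write $\E_s$ for the expectation over $s$, and $\bar P_{j,k}=\E_sP_{j,k}$.

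For large $k$, let $K$ be the generation with $K\le k<3K$. The windows at $j\le2^k$ meet no block of a later generation. Those with $j>2^{K/3}$ also meet no block of an earlier one, and they meet at most one block of generation $K$.

\begin{lem}\label{lem:signs}
For almost every $s$, and for $S=(0,1]$ and $S=(0,3/4]$, we have $\|Z_k(S)-\E_sZ_k(S)\|_2\to0$.
\begin{proof}
For fixed $\omega$ and $i,j\le2^k$ with $|i-j|\ge2k$, the variables $p_i(\omega)$ and $p_j(\omega)$ are independent functions of $s$. Since $p_i\le(1/2+\alpha)^k$ and $\E_kp_j=2^{-k}$,
\[
 \E_s\|Z_k(S)-\E_sZ_k(S)\|_2^2\le\sum_{\substack{i,j\le2^k\\|i-j|<2k}}\E_s\E_k[p_ip_j]\le4k(1/2+\alpha)^k.
\]
This is summable in $k$.
\end{proof}
\end{lem}

Let $2^{K/3}<j\le2^k$. If the window at $j$ meets no block, then $\bar P_{j,k}=1$. The other windows come in pairs $j$, $j+2^{K-2}$, which meet a positive and a negative block in the same relative position. The two laws on a block average to the uniform law, so
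\begin{equation}\label{eq:cancel}
 \bar P_{j,k}+\bar P_{j+2^{K-2},k}=2.
\end{equation}
It follows that $\|\E_sZ_k-1\|_1\le2\cdot2^{K/3-k}\to0$. By Lemma~\ref{lem:signs}, $\|Z_k-1\|_1\to0$ for almost every $s$.

Next take $k=K$, and set
\[
 Z'=2^{-K}\sum_{2^{K/3}<j\le3\cdot2^{K-2}}\bar P_{j,K},\qquad T(\omega)=K^{-1/2}\sum_i\omega_i.
\]
Then $\|Z'-\E_sZ_K((0,3/4])\|_1\to0$, and $0\le Z'\le2$ by~\eqref{eq:cancel}. We have
\[
 \E_K[T\bar P_{j,K}]=2\alpha K^{-1/2}\sum_{n=j}^{j+K-1}\E_ss_n.
\]
The expected sum of the signs on a positive block is $(\sqrt{2/\pi}+o(1))\sqrt K$. Each position in a positive block of generation $K$ lies in exactly $K$ of the windows that appear in $Z'$, and these windows meet no other kind of block. Thus
\[
 \E_K[TZ']=2\alpha\bigl(\sqrt{2/\pi}+o(1)\bigr)Kb_K2^{-K}\longrightarrow\frac\alpha8\sqrt{\frac2\pi}>0.
\]
Since $\E_KT=0$ and $\|T\|_2=1$, the norms $\|Z'-3/4\|_2$ stay bounded away from zero. As $Z'$ is bounded, so do the norms $\|Z'-3/4\|_1$. By Lemma~\ref{lem:signs}, $\|Z_K((0,3/4])-3/4\|_1\not\to0$ for almost every $s$.

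Fix $s$ with both of these properties. Condition~\eqref{eq:H} holds because $\alpha<1/2$. Lemma~\ref{lem:L1} shows that $\nu$-a.e.\ point is simply Poisson generic and is not $3/4$-Poisson generic.\qed

\end{document}
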